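\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\m}{\mathbf{m}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Only computable oracles are low for depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every noncomputable oracle changes the class of deep sequences, in the sense of Bennett. In particular, for every noncomputable $K$-trivial set $A$, some deep sequence is shallow relative to $A$. This solves a problem of Bienvenu, Delle Rose and Merkle. We also show that every oracle which is not jump-traceable makes some shallow sequence deep. The proofs adapt two devices from the theory of strong jump-traceability: testing strings on slices of a hypercube, and drip feeding.
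\end{abstract}

\maketitle

\section{Introduction}

Bennett \cite{Bennett} introduced logical depth to distinguish organised sequences from both trivial and random ones. A sequence is deep if the best descriptions of its initial segments take very long to decode. The halting problem is deep, while computable sequences and Martin-L\"of random sequences are not; see also \cite{JLL}. Moser and Stephan \cite{MS} and Downey, McInerney and Ng \cite{DMN} studied how the depth of a set is related to its computational strength.

A basic question about any relativisable notion is which oracles leave it unchanged. Such oracles are called \emph{low} for the notion. Terwijn and Zambella \cite{TZ} characterised lowness for Schnorr tests by computable traceability. Nies \cite{Nies} proved that only computable sets are low for computable randomness. He also proved that the sets which are low for Martin-L\"of randomness are the \emph{$K$-trivial} ones, those $A$ with $K(A\rest n)\le K(n)+O(1)$. Here we determine the oracles which are low for depth.

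Fix a standard universal prefix-free oracle machine $U$, which simulates other machines with a computable overhead in time. Let $K^{A,t}(\s)$ be the length of a shortest program on which $U^A$ outputs $\s$ within $t(|\s|)$ steps.

\begin{definition}[Bennett \cite{Bennett}; Bienvenu, Delle Rose and Merkle \cite{BDM}]\label{def_deep}
A sequence $X\in 2^\w$ is \emph{$A$-deep} if for every computable function $t$,
\[ \lim_n \left(K^{A,t}(X\rest n)-K^A(X\rest n)\right)=\infty. \]
It is \emph{deep} if it is $\emptyset$-deep, and \emph{shallow} otherwise.
\end{definition}

We call $A$ \emph{low for depth} if the $A$-deep sequences are exactly the deep ones. An oracle can lower both terms in the definition, so neither inclusion between the two classes is automatic.

Bienvenu, Delle Rose and Merkle \cite{BDM} examined three kinds of oracles. For $A=\emptyset'$ the two classes are incomparable. For Martin-L\"of random $A$, the deep sequences form a proper subclass of the $A$-deep ones. For $K$-trivial $A$, every $A$-deep sequence is deep. They left open whether, for noncomputable $K$-trivial sets, this last inclusion can be an equality, and whether it can be proper. To our knowledge neither question has been answered since. We answer both, with a theorem that applies to all oracles.

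\begin{theorem}\label{thm_main}
A set is low for depth if and only if it is computable.
\end{theorem}

\begin{corollary}\label{cor_trivial}
If $A$ is $K$-trivial and not computable, then the $A$-deep sequences form a proper subclass of the deep sequences.
\end{corollary}

\begin{proof}
A $K$-trivial set $A$ satisfies $K^A=K+O(1)$ \cite{Nies}. As observed in \cite{BDM}, this gives the inclusion. By Theorem \ref{thm_main} the two classes differ.
\end{proof}

Definition \ref{def_deep} is a partial relativisation, since the time bounds stay computable. In Section \ref{sec_full} we show that Theorem \ref{thm_main} also holds with $A$-computable time bounds.

\medskip

It is convenient to replace time bounds by weights. We write $\m^A=2^{-K^A}$, and $K^A_s$ and $\m^A_s$ for the approximations obtained in $s$ steps. We often use the \emph{coding theorem} (see \cite{DH}): if $\xi\ge 0$ is lower semicomputable relative to $A$ and $\sum_\s\xi(\s)<\infty$, then $\xi=O(\m^A)$.

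\begin{definition}
An \emph{$A$-weight} is a function $\mu$ from $2^{<\w}$ to the non-negative rationals which has a finite sum and is truth-table reducible to $A$, that is, computed from $A$ by a functional which is total on all oracles.
\end{definition}

The following reformulation is standard.

\begin{lemma}\label{lem_weights}
$X$ is $A$-deep if and only if $\mu(X\rest n)/\m^A(X\rest n)\to 0$ for every $A$-weight $\mu$.
\end{lemma}

\begin{proof}
For computable $t$, the function $2^{-K^{A,t}}$ is an $A$-weight. Conversely, let $\mu$ be an $A$-weight. Go through the strings $\s$ with $\mu(\s)>0$ in order of length, and give them Kraft--Chaitin codes of length $-\log_2\mu(\s)+O(1)$. The running time of a total functional is computably bounded. So $\mu=O(2^{-K^{A,t}})$ for some computable~$t$.
\end{proof}

We treat the two inclusions separately, and connect them through traceability. A \emph{trace} for a partial function $\phi$ is a sequence of finite sets $T(n)$ with $\phi(n)\in T(n)$ whenever $\phi(n)$ is defined. A set $A$ is \emph{jump-traceable} if each $A$-partial computable function has a uniformly c.e.\ trace of computably bounded size.

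\begin{definition}\label{def_tt}
A set $A$ is \emph{tt-traceable} if for every strictly increasing computable $g$, the function $n\mapsto A\rest g(n)$ has a trace $\seq{T(n)}$, given by a computable sequence of canonical indices, with $|T(n)|=O(2^{n^3})$.
\end{definition}

This notion was studied by Franklin and Stephan \cite{FS}; we have chosen a bound that suits our proof. Our first technical theorem concerns oracles which create no depth.

\begin{theorem}\label{thm_create}
Suppose that every $A$-deep sequence is deep.
\begin{enumerate}
\item For every $A$-partial computable function $\phi$ we have $K(\phi(i))\le i^3+O(1)$ on $\dom\phi$. In particular, $A$ is jump-traceable.
\item If $A$ is tt-traceable, then $A$ is $K$-trivial.
\end{enumerate}
\end{theorem}

So every oracle which is not jump-traceable makes some shallow sequence deep. This was shown in \cite{BDM} for $\emptyset'$ and for random oracles. We do not know whether the extra hypothesis in (2) can be dropped. The second theorem concerns oracles which destroy no depth.

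\begin{theorem}\label{thm_destroy}
Suppose that every deep sequence is $A$-deep. Let $f$ and $g$ be computable, with $g$ strictly increasing, and suppose that $K(A\rest g(n))\le f(n)$ for all $n$. Then there is a computable weight $a$ such that $a(A\rest g(n))\ge 2^{-f(n)}$ for all $n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Computable sets are low for depth by Lemma \ref{lem_weights}. Suppose that $A$ is low for depth, so that both theorems apply.

Let $g$ be computable and strictly increasing. By Theorem \ref{thm_create}(1), we can apply Theorem \ref{thm_destroy} with $f(n)=n^3+b$ for some constant $b$. The sets
\begin{equation}\label{eq_trace}
T(n)=\left\{z\in\{0,1\}^{g(n)} : a(z)\ge 2^{-f(n)}\right\}
\end{equation}
form a trace as required by Definition \ref{def_tt}. So $A$ is tt-traceable, and by Theorem \ref{thm_create}(2) it is $K$-trivial.

Solovay showed that there is a computable function $f$ such that $K(n)\le f(n)$ for all $n$, and $f(n)\le K(n)+O(1)$ for infinitely many $n$ (see \cite{BDMN}). After adding a constant to $f$ we have $K(A\rest n)\le f(n)$ for all $n$. Apply Theorem \ref{thm_destroy} to this $f$ and to $g(n)=n$, and define $T(n)$ by \eqref{eq_trace}. By the coding theorem,
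\[ |T(n)|\,2^{-f(n)}\le \sum_{|z|=n}a(z)=O(2^{-K(n)}). \]
So $\liminf_n|T(n)|<\infty$, and the $\Pi^0_1$ class $\{X:\forall n\ X\rest n\in T(n)\}$ is finite. It contains $A$, and so $A$ is computable.
\end{proof}

The main ideas behind Theorems \ref{thm_create} and \ref{thm_destroy} come from the proof by Diamondstone, Greenberg and Turetsky \cite{DGT} that strong jump-traceability is inherently enumerable. They test candidate initial segments of an oracle on slices of a hypercube of ``boxes'', so that few conflicting candidates can all pass; the device is used again in \cite{GNT}. They also ``drip feed'' a cost function, in order to keep it total while the information needed to justify its values arrives slowly or not at all. We adapt these two methods; we do not use the theorems of \cite{DGT}.

Several other ingredients have precedents. Passing through $K$-triviality on the way to computability follows Nies's treatment of computable randomness \cite{Nies}, and the last step above is a variant of an argument of Chaitin \cite{Chaitin}. Extracting information from a finite extension construction which must get stuck is a standard approach to lowness \cite{Nies,BM}. Independent sets were used to obtain traces in \cite{TZ}.

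Section \ref{sec_steer} contains a proposition which is common to both proofs. Theorem \ref{thm_create} is proved in Section \ref{sec_create}, and Theorem \ref{thm_destroy} in Section \ref{sec_destroy}.

\section{Steering a deep sequence}\label{sec_steer}

For a weight $\mu$, a string $\tau$ and $N<\w$, let
\[ \mu[\tau,N]=\sum_{l\le N}\mu(\tau 0^l). \]
If $\tau$ ranges over strings ending in $1$, then these sums involve disjoint sets of strings. Call $\tau$ an \emph{$n$-offshoot} of $Y\in 2^\w$ if $\tau$ extends $Y\rest 2^n$ and $|\tau|\le 2^n+2^{n-3}$.

\begin{proposition}\label{prop_steer}
Let $B$ be an oracle. Let $S$ be a set of strings such that no $B$-deep sequence has infinitely many initial segments in $S$. Then there are a $B$-weight $\mu$, a sequence $Y\leT B$ and a number $n_0$ such that for all $n\ge n_0$, all $n$-offshoots $\tau$ of $Y$ and all $N$,
\begin{equation}\label{eq_steer}
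\tau0^N\in S\quad\Longrightarrow\quad \m^B(\tau)\le\mu[\tau,N].
\end{equation}
If $B$ is tt-traceable, then $Y$ can be taken to be computable.
\end{proposition}

\subsection{Discussion}

We try to build a $B$-deep sequence which passes through $S$ infinitely often. Most of the time we follow a $B$-computable sequence $Y$ along which a given weight decreases exponentially. The initial segments of $Y$ have logarithmic complexity, so they are deep with respect to that weight by a wide margin. This way of producing depth is familiar; compare \cite{LL}.

The margin lets us leave $Y$ along any offshoot $\tau$. We can then append zeros for as long as their accumulated weight is much smaller than $\m^B(\tau)$. If this takes us into $S$, we return to a sequence of the first kind and turn to a larger weight. By hypothesis this cannot go on forever, and \eqref{eq_steer} describes the point at which it stops.

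\subsection{Light strings}

Fix $B$. List the $B$-weights, not effectively, as $\mu_0,\mu_1,\dots$. Choose positive rationals $q_i$ such that $\sum_i\sum_\s q_i\mu_i(\s)\le1$, and let $\nu_k=\sum_{i\le k}q_i\mu_i$. Each $\nu_k$ is a $B$-weight with sum at most $1$.

A string $\s$ is \emph{$k$-deep} if $k\,\nu_k(\s)\le\m^B(\s)$. All strings are $0$-deep, and $(k+1)$-deep strings are $k$-deep. By Lemma \ref{lem_weights}, if for each $k$ almost all initial segments of $X$ are $k$-deep, then $X$ is $B$-deep.

Let $L\ge4$ be a power of $2$. A string $y$ of length $L$ is \emph{$k$-light} if $\nu_k(\s)\le 2^{-L/4}$ for all $\s\succeq y$ with $|\s|\le 2L$. The following facts are immediate.
\begin{enumerate}
\item[(L1)] The set of $k$-light strings is truth-table reducible to $B$, and contains all $(k+1)$-light strings.
\item[(L2)] Fewer than $2^{L/4}$ strings of length $L$ fail to be $k$-light.
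\item[(L3)] Suppose that $\s$ extends a $k$-light string of length $L$, that $|\s|\le 2L$, and that $K^B(\s)\le L/5$. If $2^{L/20}\ge k$, then $\s$ is $k$-deep.
\end{enumerate}

A \emph{$k$-path} is a sequence $Y\leT B$ such that $Y\rest 2^n$ is $k$-light for almost all $n$. A \emph{$k$-rule} is a $B$-computable function $F$ which maps each string of length $2^n$ to an extension of length $2^{n+1}$, and whose sufficiently long values are all $k$-light. We write $F^\infty(y)$ for the union of $y,F(y),F(F(y)),\dots$; this is a $k$-path.

\begin{lemma}\label{lem_rule}
For each $k$ there is a $k$-rule. If $B$ is tt-traceable, then there is a computable one.
\end{lemma}

\begin{proof}
A string of length $L/2$ has $2^{L/2}$ extensions of length $L$. By (L1) and (L2), $B$ can find a $k$-light one.

Suppose that $B$ is tt-traceable. Fix a reduction as in (L1), and a strictly increasing computable $g$ such that $g(n)$ bounds its use on strings of length $L=2^n$. Let $\seq{T(n)}$ be as in Definition \ref{def_tt}. For $z\in T(n)$ of length $g(n)$, let $D_z$ be the set of strings of length $L$ which the reduction, with oracle $z$, declares not to be $k$-light. Let $D$ be the union of those $D_z$ which have size less than $2^{L/4}$.

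We can compute $D$ from $n$, and it contains all strings of length $L$ which are not $k$-light. Its size is $O(2^{n^3}2^{L/4})$, which is less than $2^{L/2}$ for large $n$. The rule chooses an extension outside $D$ whenever there is one.
\end{proof}

The next lemma lets us change rules without losing depth.

\begin{lemma}\label{lem_splice}
Let $Z$ be a $k$-path and $F$ a $k$-rule. For all sufficiently large $n$, every initial segment of $F^\infty(Z\rest 2^n)$ of length at least $2^n$ is $k$-deep.
\end{lemma}

\begin{proof}
Let $\s$ be such an initial segment, with $2^j\le|\s|<2^{j+1}$; so $j\ge n$. If $n$ is large, then $\s\rest 2^j$ is $k$-light. The oracle $B$ computes $\s$ from $n$ and $|\s|$. So $K^B(\s)=O(j)$, with a constant depending only on $Z$ and $F$. Now apply (L3).
\end{proof}

We also need to cross a block of zeros and then return to a $k$-path.

\begin{lemma}\label{lem_exit}
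For each $k$ there is a $B$-weight $\mu$ with the following property. If $\tau$ is sufficiently long and $\m^B(\tau)>\mu[\tau,N]$, then $\tau0^N$ is extended by a $k$-path all of whose initial segments of length at least $|\tau|$ are $k$-deep.
\end{lemma}

\begin{proof}
Let $|\s|\ge2$ and $L=2^{|\s|}$. Then $\s$ has at least $2^{L/2}$ extensions $y$ of length $L$, and by (L2) at least half of them are $k$-light. Let $E(\s)$ be the first $k$-light one which minimises
\[ \sum_{\s\preceq\eta\preceq y}\nu_k(\eta), \]
and let $w(\s)$ be the minimum. The mean of the displayed sum over all the extensions $y$ is at most $\sum_\pi 2^{-|\pi|}\nu_k(\s\pi)$. Hence
\[ \sum_\s w(\s)\le 2\sum_\s\sum_\pi 2^{-|\pi|}\nu_k(\s\pi)\le 4. \]
Setting $w(\s)=0$ for $|\s|<2$, we see that $w$ is a $B$-weight.

We enumerate a function $\xi$ relative to $B$. Consider the triples $(\tau,i,l)$ with $|\tau|\ge2$, $i\ge1$ and $4^i\,w[\tau,l]<\m^B(\tau)$. For each such triple, add $2^i\nu_k(\eta)$ to $\xi(\eta)$ for every $\eta$ with $\tau0^l\preceq\eta\preceq E(\tau0^l)$. The triple contributes $2^iw(\tau0^l)$ in total. So the triples with given $\tau$ and $i$ contribute at most $2^{-i}\m^B(\tau)$, and $\xi$ has a finite sum.

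Take $d$ with $\xi\le d\,\m^B$, fix $i\ge1$ with $2^i\ge kd$, and let $\mu=4^iw$. Suppose that $\m^B(\tau)>\mu[\tau,N]$, and let $\s=\tau0^N$. We acted for $(\tau,i,l)$ for every $l\le N$. So every $\eta$ with $\tau\preceq\eta\preceq E(\s)$ satisfies $2^i\nu_k(\eta)\le d\,\m^B(\eta)$, and is $k$-deep.

The required path is $F^\infty(E(\s))$, where $F$ is a fixed $k$-rule. Let $\eta$ be an initial segment of this path with $2^j\le|\eta|<2^{j+1}$ and $j\ge|\s|$. If $\tau$ is long, then $\eta\rest 2^j$ is $k$-light. The oracle $B$ computes $\eta$ from $\s$ and $|\eta|$, so $K^B(\eta)=O(j)$ with a constant independent of $\s$. By (L3), if $\tau$ is long enough then $\eta$ is $k$-deep.
\end{proof}

\subsection{Construction}

We prove Proposition \ref{prop_steer}. Suppose that there are no $\mu$, $Y$ and $n_0$ as required. We define strings $\rho_0\prec\rho_1\prec\cdots$ and $k$-paths $Z_k\succ\rho_k$ such that all initial segments of $Z_k$ of length at least $|\rho_k|$ are $k$-deep. Let $\rho_0$ be empty and let $Z_0$ be any $0$-path.

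Given $\rho_k$ and $Z_k$, let $F$ be a $(k+1)$-rule, chosen computable if $B$ is tt-traceable. It is also a $k$-rule. By Lemma \ref{lem_splice} there is a sequence $Y=F^\infty(Z_k\rest 2^p)$, extending $\rho_k$, whose initial segments of length at least $|\rho_k|$ are all $k$-deep. If $F$ is computable, so is $Y$.

Let $\mu$ be given by Lemma \ref{lem_exit} for $k+1$. By assumption, for infinitely many $n$ there are an $n$-offshoot $\tau$ of $Y$ and a number $N$ with $\tau0^N\in S$ and $\m^B(\tau)>\mu[\tau,N]$. If $Y\rest2^n\preceq\eta\preceq\tau$, then $K^B(\eta)\le 2^{n-3}+O(n)$. So for large $n$, all such $\eta$ are $k$-deep by (L3).

Choose such $n$, $\tau$ and $N$, with $n$ also so large that $2^n>|\rho_k|$ and Lemma \ref{lem_exit} applies to $\tau$. Let $\rho_{k+1}=\tau0^N$, and let $Z_{k+1}$ be the $(k+1)$-path given by that lemma.

All strings between $\rho_k$ and $\rho_{k+1}$ are $k$-deep. Hence $\bigcup_k\rho_k$ is $B$-deep. But $\rho_k\in S$ for all $k\ge1$, contrary to the hypothesis on $S$. \qed

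\section{Oracles which create no depth are jump-traceable}\label{sec_create}

In this section we assume that every $A$-deep sequence is deep, and prove Theorem \ref{thm_create}. The main step is the following proposition.

\begin{proposition}\label{prop_transfer}
There is a sequence $Y\leT A$ such that for every $A$-partial computable function $\psi\colon\w\to2^{<\w}$ with $|\psi(n)|\le 2^{n+1}$ on its domain,
\[ K(\psi(n))\le K(Y\rest 2^n)+O(1)\qquad(n\in\dom\psi). \]
If $A$ is tt-traceable, then $Y$ can be taken to be computable.
\end{proposition}

\subsection{Discussion}

Our boxes are offshoots of $Y$ from a string $y=Y\rest 2^n$. We pad them with as many zeros as it takes to find a shortest description of $y$, as in Solovay's construction of his function (see \cite{BDMN}). This makes at least half of the padded strings shallow. We mark a box when we see that its string is not shallow.

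By Proposition \ref{prop_steer}, the oracle can force a box to be marked, by giving it a large multiple of its weight under $\mu$. It can afford this on any set of boxes which carries a small share of the weight. So it can send us a string $z$ by having a set of boxes associated with $z$ marked.

We would like to arrange the boxes in a hypercube, as in \cite{DGT}, with one direction for each candidate $z$. The oracle would choose the cheapest slice perpendicular to the direction of $z$. Only boundedly many directions could have a fully marked slice. However, the full cube has too many points to be indexed by offshoots. We therefore keep only the points which are affine functions of $z$. This is the usual construction of a pairwise independent family (compare \cite{CW}), and pairwise independence is enough for the counting.

\subsection{Construction}

For $n\ge5$ let $r=r_n=2^{n-5}$. Effectively identify $\{0,1\}^r$ with a field $\mathbb F_n$ of size $2^r$. The \emph{$n$-boxes} are the pairs $(u,v)\in\mathbb F_n^2$.

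Let $|y|=2^n$, and let $j<2^r$ be a number, written with $r$ bits. Let $N(y,j)$ be the least $N$ such that $K_N(y)\le j$, if there is one. For an $n$-box $(u,v)$ we form the concatenations
\[ \tau(y,j,u,v)=y\,j\,u\,v\,1,\qquad \s(y,j,u,v)=\tau(y,j,u,v)\,0^{N(y,j)}. \]
The second is defined only if $j\ge K(y)$. The first has length $2^n+3r+1\le 2^n+2^{n-3}$. From either string we can recover $n$, $y$, $j$, $u$ and $v$.

Let $m(\s(y,j,u,v))=2^{-j-2r}$, and let $m$ be $0$ on all other strings. The graph of $N(y,j)$ is computable, so $m$ is computable. Its sum is at most $\sum_y\sum_{j\ge K(y)}2^{-j}\le2$. By the coding theorem there is a positive integer $c$ such that for all $y$,
\begin{equation}\label{eq_c}
\sum_{j,u,v}\m(\s(y,j,u,v))\le c\,2^{-K(y)}.
\end{equation}
Let
\[ S=\{\s:\m(\s)\le 2c\,m(\s)\}. \]
Say that $(u,v)$ is \emph{marked for $(y,j)$} if $\s(y,j,u,v)$ is defined and is not in $S$. This is a c.e.\ relation. By \eqref{eq_c}, at most half of the $n$-boxes are marked for $(y,K(y))$. Here and below $n$ is large enough that $K(y)<2^r$ for all $y$ of length $2^n$.

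For $z\in\mathbb F_n$ and a string $b$ with $|b|\le r$, define the \emph{slice}
\[ H(z,b)=\{(u,v)\in\mathbb F_n^2: b\preceq u\cdot z+v\}, \]
where the operations are those of the field. For fixed $z$, the slices with $|b|=2i$ partition the $n$-boxes into $4^i$ sets of equal size. For $2i\le r$, let $T_i(y,j)$ be the set of $z\in\mathbb F_n$ such that for some $b$ of length $2i$, every box in $H(z,b)$ is marked for $(y,j)$. These sets are uniformly c.e.

\subsection{Verification}

\begin{lemma}\label{lem_few}
$|T_i(y,K(y))|\le 2\cdot4^i$.
\end{lemma}

\begin{proof}
Suppose that the set has $M\ge1$ elements, and choose a fully marked slice for each of them. If $z\ne z'$, then $(u,v)\mapsto(u\cdot z+v,\,u\cdot z'+v)$ is a bijection of $\mathbb F_n^2$. So under the uniform distribution on boxes, the chosen slices are pairwise independent events of probability $4^{-i}$.

The number of chosen slices containing a random box has mean $M4^{-i}$ and variance at most $M4^{-i}$. By Chebyshev's inequality, it is $0$ with probability at most $4^i/M$. It is $0$ on every unmarked box, and so $1/2\le 4^i/M$.
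\end{proof}

By Lemma \ref{lem_weights}, a sequence with infinitely many initial segments in $S$ is not deep, and so is not $A$-deep. Let $\mu$ and $Y$ be given by Proposition \ref{prop_steer} for $S$ and $B=A$, with $Y$ computable if $A$ is tt-traceable. Write $y_n=Y\rest2^n$.

Let $\psi$ be as in Proposition \ref{prop_transfer}. For $n\ge5$ in its domain we have $|\psi(n)|\le 64r_n$. Pad $\psi(n)$ with a $1$ followed by zeros to length $65r_n$, and cut the result into $65$ \emph{blocks}, each an element of $\mathbb F_n$.

\begin{lemma}\label{lem_appear}
There is an $i$ such that for almost all $n\in\dom\psi$, every block of $\psi(n)$ belongs to $T_i(y_n,K(y_n))$.
\end{lemma}

\begin{proof}
When $N(y_n,j)$ is defined, let
\[ P_{n,j}(u,v)=\mu[\tau(y_n,j,u,v),N(y_n,j)]. \]
The strings $\tau(y_n,j,u,v)$ are distinct and end in $1$. So the sum of all the numbers $P_{n,j}(u,v)$ is at most $\sum_\s\mu(\s)$.

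We enumerate a function $\xi$ relative to $A$. When we see that both $\psi(n)$ and $N(y_n,j)$ are defined, we do the following for each block $z$ of $\psi(n)$ and each $i$ with $2\le 2i\le r_n$. Choose $b$ of length $2i$ which minimises the sum of $P_{n,j}$ over $H(z,b)$. For each $(u,v)$ in this slice, add $2^iP_{n,j}(u,v)$ to $\xi(\tau(y_n,j,u,v))$.

The chosen slice carries at most a $4^{-i}$ fraction of the sum of $P_{n,j}$. Hence
\[ \sum_\tau\xi(\tau)\le 65\sum_{i\ge1}2^{-i}\sum_\s\mu(\s)<\infty. \]
Take $d\ge1$ with $\xi\le d\,\m^A$, and fix $i$ with $2^i>d$.

Let $n\in\dom\psi$ be large, let $j=K(y_n)$, and let $z$ be a block of $\psi(n)$. Suppose that some box $(u,v)$ in the slice chosen for $n$, $j$, $z$ and $i$ is not marked for $(y_n,j)$. The string $\tau=\tau(y_n,j,u,v)$ is an $n$-offshoot of $Y$, and $\tau0^{N(y_n,j)}\in S$. So \eqref{eq_steer} gives
\[ 2^i\,\m^A(\tau)\le 2^iP_{n,j}(u,v)\le\xi(\tau)\le d\,\m^A(\tau), \]
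which is impossible. So the slice is fully marked, and $z\in T_i(y_n,j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_transfer}]
Fix $i$ as in Lemma \ref{lem_appear}. From a shortest program for $y_n$ we obtain both $y_n$ and $K(y_n)$, so we can enumerate $T_i(y_n,K(y_n))$. By Lemma \ref{lem_few}, a constant number of further bits specifies the positions of the $65$ blocks of $\psi(n)$ in this enumeration. The finitely many exceptional $n$ only affect the constant.
\end{proof}

\subsection{The traces for $A$}

We now prove Theorem \ref{thm_create}. For part (2), take $Y$ computable and apply Proposition \ref{prop_transfer} to $\psi(n)=A\rest n$. This gives
\[ K(A\rest n)\le K(y_n)+O(1)\le K(n)+O(1). \]

For part (1), we first apply the proposition to $\psi(n)=y_{n+1}$. We get $K(y_{n+1})\le K(y_n)+O(1)$, and so $K(y_n)=O(n+1)$. Hence every $\psi$ as in the proposition satisfies
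\begin{equation}\label{eq_linear}
K(\psi(n))=O(n+1).
\end{equation}

To remove the restriction on lengths we send programs instead of values. (For a similar passage from short strings to jump-traceability, see \cite{LMNTW}.) Let $\phi$ be $A$-partial computable. Use Cantor's pairing function, for which $k\le\seq{i,k}\le(i+k+1)^2$. Let $\psi(\seq{i,k})$ be the first program $p$ found, if any, such that $|p|\le2^k$ and $U(p)=\phi(i)$.

Let $i\in\dom\phi$, and let $k$ be least such that $K(\phi(i))\le2^k$. Then $\psi(\seq{i,k})$ is defined, and $\phi(i)$ can be computed from it. By \eqref{eq_linear},
\[ K(\phi(i))\le b\,(i+k+1)^2 \]
for a constant $b$. If $k>i$, then $2^{k-1}<4bk^2$, which bounds $k$ and hence $i$. So for almost all $i\in\dom\phi$ we have $k\le i$ and $K(\phi(i))\le b(2i+1)^2$. Therefore $K(\phi(i))\le i^3+b'$ on $\dom\phi$ for some $b'$. The sets $\{x:K(x)\le i^3+b'\}$ form a uniformly c.e.\ trace for $\phi$ of computably bounded size. \qed

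\section{Oracles which destroy no depth have fast descriptions}\label{sec_destroy}

In this section we assume that every deep sequence is $A$-deep, and prove Theorem \ref{thm_destroy}.

\subsection{Discussion}

We build an $A$-weight $\nu$ by placing \emph{stakes} on strings. A stake on $\s$ is \emph{refunded} if $\m^A(\s)$ is at least as large as the stake. Refunded stakes cost us nothing, since their sum is at most $1$. A stake which is never refunded witnesses that its string is shallow relative to $A$.

Proposition \ref{prop_steer} then gives a computable weight $\mu$. Suppose that $\tau$ is an offshoot which codes $A\rest g(n)$, and that we place a stake on $\tau0^N$. Either the stake is refunded, or $\mu[\tau,N]\ge 2^{-f(n)}$. The second outcome is the one we want. If we could risk a fixed amount $\epsilon$ for every $n$, then the first outcome would occur at most $1/\epsilon$ times.

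We cannot afford to lose $\epsilon$ for every $n$. Nor can we inspect $\mu[\tau,N]$ before deciding on the stake. The weight $\mu$ depends on $\nu$, so $\nu$ must deal with all candidates for $\mu$, including slow and partial ones, within a single time bound.

This is the kind of difficulty that drip feeding overcomes in \cite{DGT}. We divide $\epsilon$ into $2^n$ small stakes. After placing one on $\tau0^N$, we wait for the value of $\mu[\tau,N]$. If it is small, then the stake will be refunded, and we place the next one on a string with more zeros. If it is large, we stop, having lost at most $\epsilon2^{-n}$.

\subsection{Construction}

There is one strategy for each $e<\w$. We regard $e$ as an index for a quadruple $(f,g,\gamma,\mu)$ of partial computable functions. Here $f$ and $g$ map numbers to numbers, $\gamma$ maps strings to strings, and $\mu$ maps strings to non-negative rationals. We write $\tau_z=\gamma(z)1$.

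\medskip

\noindent\textbf{1.} \emph{The schedule.} This part uses no oracle. Strategy $e$ goes through the \emph{rounds} $(n,j)$, where $j<2^n$, in lexicographic order; we call $n$ the \emph{level} of the round. It keeps a clock, which advances at the start of each round and with each step spent on computing one of the four functions. In round $(n,j)$ it does the following.
\begin{itemize}
\item It computes $f(n)$, $g(n)$, and $\tau_z$ for all $z$ of length $g(n)$.
\item It sets $N_{n,j}=\seq{e,s}$, where $s$ is the current reading of the clock.
\item It computes $a_{n,j}(z)=\mu[\tau_z,N_{n,j}]$ for all $z$ of length $g(n)$.
\end{itemize}
If some computation diverges, then the strategy gets no further.

\medskip

\noindent\textbf{2.} \emph{The stakes.} A stake of size $q$ on $\s$ is \emph{refunded by stage $n$} if $\m^A_n(\s)\ge q$. Suppose that $N_{n,j}$ is defined. Let $z_n=A\rest g(n)$ and $\s_{n,j}=\tau_{z_n}0^{N_{n,j}}$. Strategy $e$ places a stake of size $2^{-e-n}$ on $\s_{n,j}$ if both of the following hold:
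\begin{enumerate}
\item[(i)] $a_{n,j'}(z_n)<2^{-f(n)}$ for all $j'<j$;
\item[(ii)] those of its stakes at levels below $n$ which are not refunded by stage $n$ add up to at most $3\cdot2^{-e}$.
\end{enumerate}

\medskip

The number of zeros at the end of $\s_{n,j}$ determines both the strategy and the round. So each string $\s$ receives at most one stake. Let $\nu(\s)$ be its size, and let $\nu(\s)=0$ if there is none.

\subsection{Justification}

\begin{lemma}\label{lem_nu}
The function $\nu$ is an $A$-weight.
\end{lemma}

\begin{proof}
Given $\s$, let $\seq{e,s}$ be the number of zeros at its end. Run the schedule of strategy $e$ until the clock exceeds $s$. This tells us whether $\seq{e,s}=N_{n,j}$ for some round $(n,j)$. If not, $\nu(\s)=0$. If so, then we have seen all the values of the four functions which are needed to determine the stakes in this round and the earlier ones. Determining these stakes takes finitely many queries, and halts with any oracle. So $\nu$ is truth-table reducible to $A$.

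The stakes which are eventually refunded add up to at most $\sum_\s\m^A(\s)\le1$. Consider the stakes of strategy $e$ which are never refunded. Let $n$ be any level at which the strategy places a stake. By (ii), those at levels below $n$ add up to at most $3\cdot2^{-e}$. Those at level $n$ add up to at most $2^{-e}$. So all of them add up to at most $4\cdot2^{-e}$. Hence $\sum_\s\nu(\s)\le9$.
\end{proof}

\subsection{Verification}

Let $S=\{\s:\nu(\s)>\m^A(\s)\}$. This is the set of strings carrying a stake which is never refunded. By Lemmas \ref{lem_weights} and \ref{lem_nu}, a sequence with infinitely many initial segments in $S$ is not $A$-deep, and so is not deep. Apply Proposition \ref{prop_steer} with $B=\emptyset$. We obtain a computable weight $\mu$, a computable sequence $Y$ and a number $n_0$.

For a string $z$, let $\gamma(z)=(Y\rest2^{p})\,z$, where $p=n_0+|z|+3$. Then $\tau_z=\gamma(z)1$ is a $p$-offshoot of $Y$. The map $z\mapsto\tau_z$ is computable and injective, and $\m(z)=O(\m(\tau_z))$. So after multiplying $\mu$ by a constant, we have for all $z$ and $N$,
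\begin{equation}\label{eq_refund}
\tau_z0^N\in S\quad\Longrightarrow\quad\m(z)\le\mu[\tau_z,N].
\end{equation}

Now let $f$ and $g$ be as in Theorem \ref{thm_destroy}, and let $e$ be an index for $(f,g,\gamma,\mu)$. All four functions are total, so strategy $e$ completes every round. From here on we consider only this strategy.

\begin{claim}\label{clm_one}
At each level, at most one stake is never refunded.
\end{claim}

\begin{proof}
Suppose that a stake on $\s_{n,j}$ is never refunded. Then $\s_{n,j}\in S$. By \eqref{eq_refund} and the hypothesis on $f$,
\[ a_{n,j}(z_n)\ge\m(z_n)\ge2^{-f(n)}. \]
By (i), no later stake is placed at level $n$.
\end{proof}

\begin{claim}\label{clm_play}
Condition \textup{(ii)} holds for almost all $n$.
\end{claim}

\begin{proof}
By Claim \ref{clm_one}, the stakes which are never refunded add up to at most $\sum_n2^{-e-n}=2\cdot2^{-e}$. The other stakes have a finite sum, and each of them is refunded at some stage. So for large $n$, those among them which are not refunded by stage $n$ add up to less than $2^{-e}$.
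\end{proof}

For $z$ of length $g(n)$, let $a(z)=a_{n,2^n-1}(z)$. On strings of other lengths let $a$ be $0$. Since $g$ is strictly increasing, $a$ is well defined and computable. The strings $\tau_z$ are distinct and end in $1$, so $\sum_za(z)\le\sum_\s\mu(\s)<\infty$. The numbers $N_{n,j}$ increase with $j$, so $a(z_n)\ge a_{n,j}(z_n)$ for all $j<2^n$.

Suppose that (ii) holds at level $n$ and that $a(z_n)<2^{-f(n)}$. Then (i) holds in every round at level $n$, and the stakes at this level add up to $2^{-e}$. By Lemma \ref{lem_nu}, this happens for only finitely many $n$. Together with Claim \ref{clm_play}, this shows that $a(A\rest g(n))\ge2^{-f(n)}$ for almost all $n$. Changing finitely many values of $a$ completes the proof of Theorem \ref{thm_destroy}. \qed

\section{Relativising the time bounds}\label{sec_full}

Call $X$ \emph{fully $A$-deep} if the condition in Definition \ref{def_deep} holds for every $A$-computable function $t$.

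\begin{corollary}
The fully $A$-deep sequences are exactly the deep sequences if and only if $A$ is computable.
\end{corollary}

\begin{proof}
One direction is immediate. Suppose that the two classes coincide. Replace truth-table reducibility by Turing reducibility in the definition of an $A$-weight and in (L1). Lemma \ref{lem_weights} then characterises full depth, by the same proof. The arguments of Sections \ref{sec_steer} and \ref{sec_create} are unaffected, apart from the construction of computable rules in Lemma \ref{lem_rule}. That construction is not used for Theorem \ref{thm_create}(1), so the conclusion of Theorem \ref{thm_create}(1) holds for $A$.

Let $B\equiv_{\mathrm T}A$. Every fully $A$-deep sequence is $B$-deep in the original sense, so every deep sequence is $B$-deep. Also $K(B\rest g(n))\le n^3+O(1)$ for every computable $g$. By Theorem \ref{thm_destroy} and \eqref{eq_trace}, $B$ is tt-traceable.

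The set $C$ of $k$-light strings is computable from $A$. So it is truth-table reducible to the tt-traceable set $A\oplus C$. This is all that the proof of Lemma \ref{lem_rule} needs to produce a computable $k$-rule. So the proof of Theorem \ref{thm_create}(2) applies, and $A$ is $K$-trivial. Since every deep sequence is $A$-deep, the last paragraph of the proof of Theorem \ref{thm_main} shows that $A$ is computable.
\end{proof}

\end{document}
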